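# Rational Synthesis with Subgame-Perfect Environments and Reachability Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-cooperative rational synthesis when each environment agent wants to reach a target as cheaply as possible and the agents respond with a subgame-perfect equilibrium. The problem is decidable for ω-regular goals, but its quantitative version has been open. We prove it undecidable, already for seven agents, unit weights, and a system objective that is settled after two moves. For positive weights we show that it is $\Sigma^0_1$-complete: finite-memory solutions suffice, but no computable function bounds their size. The proof exploits the separation between a finite objective and an environment assumption that is evaluated on the infinite future.

## 1 Introduction

Reactive synthesis goes back to Church (1957) and was cast in temporal logic by Pnueli and Rosner (1989). It asks for a system that meets its specification against every environment. In 2010, Fisman, Kupferman, and Lustig proposed *rational synthesis*, where the environment consists of agents with goals of their own. In the non-cooperative version (Kupferman, Perelli, and Vardi 2016), the system announces a strategy and must succeed in every equilibrium that the agents may reach in response. For games played over time, the natural notion is subgame-perfect equilibrium (SPE), which excludes threats that nobody would carry out. With ω-regular goals, synthesis against SPEs is decidable. With reachability goals and a fixed number of agents, it takes polynomial time (Bruyère et al. 2024).

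Much less is known when the agents care *how soon* they reach their goals. Bruyère, Grandmont, and Raskin (2024) studied rational synthesis with reachability costs. They regard SPEs as the better model, but treat only Nash equilibria and Pareto-optimal responses, because SPEs are harder to handle. To our knowledge, decidability of the SPE case has remained open, even with unit weights. Verifying a given finite-memory strategy is decidable in that setting, since the existence of an SPE with costs in given intervals is PSPACE-complete (Brihaye et al. 2020).

We show that synthesis is undecidable. Our setting resembles that of Camacho, Bienvenu, and McIlraith (2018): the environment outlives the system's task, so assumptions about it must be read on the infinite trace even when the objective is finite. Here the assumption is rationality. In our games the objective is settled before the system makes any choice. Its later choices matter only because they determine which threats are credible, and credible threats can store and update counters.

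In Section 3 we define the problem and illustrate the role of the infinite future. In Section 4 we show that, for positive weights, a finite part of a solution already guarantees its success. In Section 5 we simulate counter machines and derive the main results. Section 6 discusses related work. The longer proofs are deferred to the appendix.

## 2 Preliminaries

We recall reachability games and counter machines.

### 2.1 Reachability Games

A *game* has a finite directed graph in which every vertex has a successor, an initial vertex $v_0$, and players $0,\dots,t$. Player 0 is the *leader* (the system), and the others are the *followers* (the environment). Each vertex belongs to one player. Each player $i$ has a target set $T_i$ and a weight function $w_i$ from edges to $\mathbb N$.

A *history* is a finite path from $v_0$, and a *play* is an infinite one. We write $w_i(h)$ for the total weight of a history $h$. The cost $\mathrm{cost}_i(\pi)$ of a play is the weight of its shortest prefix ending in $T_i$, or $\infty$ if there is none. Players prefer lower costs. A game is *positive* if all follower weights are at least 1. It is a *unit game* if all weights are 1.

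A *strategy* $\sigma_i$ selects a successor after each history ending in a vertex of $i$. It has *finite memory* if a Mealy machine implements it. For a profile $\sigma=(\sigma_0,\dots,\sigma_t)$, let $\mathrm{out}(\sigma,h)$ be the play that extends $h$ according to $\sigma$.

### 2.2 Counter Machines

A *counter machine* $\mathcal M$ has two counters $a,b$ over $\mathbb N$, finitely many locations, and transitions $(\ell,op,\ell')$. The operation $op$ is $\mathsf{inc}_r$, $\mathsf{dec}_r$ or $\mathsf{zero}_r$ for some $r\in\{a,b\}$. A decrement requires $r>0$, and a zero test requires $r=0$. The machine *accepts* if it has a run from $(\ell_{\rm in},0,0)$ to $(\ell_{\rm out},0,0)$, for two designated locations. Acceptance is $\Sigma^0_1$-complete, that is, equivalent to the halting problem (Minsky 1967).

## 3 Rational Synthesis

We now state the problem and relate it to synthesis under environment assumptions.

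### 3.1 Subgame-Perfect Responses

**Definition 1.** Fix a leader strategy $\sigma_0$ and a history $h$ consistent with it. A profile $\sigma$ containing $\sigma_0$ is an *SPE after $h$* if
$$\mathrm{cost}_i(\mathrm{out}(\sigma,g))\le \mathrm{cost}_i(\mathrm{out}((\tau_i,\sigma_{-i}),g))$$
for every follower $i$, every strategy $\tau_i$, and every history $g$ that extends or equals $h$ and is consistent with $\sigma_0$. An *SPE* is an SPE after $v_0$.

**Definition 2.** Given a game and a threshold $c\in\mathbb N$, a strategy $\sigma_0$ is a *solution* if every SPE $\sigma$ containing it satisfies $\mathrm{cost}_0(\mathrm{out}(\sigma,v_0))\le c$. The *SPE synthesis problem* asks whether a solution exists.

**Comparison with prior formulations.** This is the non-cooperative synthesis problem of Bruyère, Grandmont, and Raskin (2024), with SPEs in place of Nash equilibria. It also has the shape of the constrained specifications of Camacho, Bienvenu, and McIlraith (2018). In a unit game the objective concerns only the first $c$ moves, while the assumption, that the play is an SPE outcome, depends on the infinite future. If the assumption were evaluated on the first $c$ moves too, exhaustive search would decide the problem.

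### 3.2 Illustrative Example

A robot (the leader) wants a courier to stop at its station. The courier may take a detour that avoids the station and brings her to her target in five moves. Alternatively, she may go to the station, which takes one move. The robot then sends her through one of two gates. Gate B brings her to her target after four moves in total. Gate A takes three moves in total, plus a delay chosen by a porter whose own goal has already been met.

If the robot announces gate A, the porter is indifferent, so every delay is credible. A long delay makes the detour an SPE outcome. If the robot announces gate B, the courier stops at the station in every SPE. The robot thus succeeds or fails through a choice made *after* its objective is settled.

The porter's unbounded wait resembles the one that Camacho, Bienvenu, and McIlraith use in their Theorem 3 to rule out bounded strategies. We will use such waits to copy numbers.

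## 4 Bounded Solutions

In a positive game, the leader's commitments can end after finitely many moves.

**Theorem 1.** *Let $\sigma_0$ be a solution in a positive game. There is an $N$ such that every strategy that agrees with $\sigma_0$ on histories of fewer than $N$ moves is a solution. Moreover, finite-memory solutions suffice, and SPE synthesis for positive games is in $\Sigma^0_1$.*

*Proof sketch.* If a profile meets the objective or admits a profitable deviation, a finite part of the profile shows this. König's lemma gives a uniform depth. ∎

## 5 Undecidability of SPE Synthesis

We next show that the depth $N$ can be as large as the running time of a counter machine.

### 5.1 Forks

Fix $\sigma_0$. Let $O(h)$ be the set of follower cost vectors of the plays $\mathrm{out}(\sigma,h)$, where $\sigma$ ranges over the SPEs after $h$. If $h$ ends in a leader vertex and $\sigma_0$ moves to $u$, then $O(h)=O(hu)$. A *fork* is a follower vertex with exactly two successors.

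**Lemma 1.** *Let $h$ end in a fork of follower $i$ with successors $u,u'$. There is an SPE after $h$ that moves to $u$ and has cost vector $e$ iff $e\in O(hu)$ and $e_i\le e'_i$ for some $e'\in O(hu')$. In particular, $O(h)$ is nonempty if $O(hu)$ and $O(hu')$ are.*

*Proof.* An SPE after $h$ is an SPE after both $hu$ and $hu'$, and $i$ must not gain by switching at $h$. Conversely, combine SPEs after $hu$ and $hu'$ with vectors $e$ and $e'$, and let $i$ move to $u$. Only deviations starting at $h$ need checking. One that passes through $u$ gains nothing. One that passes through $u'$ is made by $i$ and costs at least $e'_i\ge e_i$. For the last claim, pick a vector on each side and take one with the smaller $i$-entry. ∎

When the condition of Lemma 1 holds, we say that the fork *keeps* $e$. A fork therefore keeps a vector exactly when the other side offers a credible threat that is at least as bad for its owner.

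### 5.2 A Game for a Counter Machine

Given $\mathcal M$, we build a unit game $\mathcal G_{\mathcal M}$ with seven followers
$$a_0,\ b_0,\ s_0,\qquad a_1,\ b_1,\ s_1,\qquad f.$$
For $k\in\{0,1\}$, *team $k$* is $\{a_k,b_k,s_k\}$, and $\bar k=1-k$. The teams take turns holding the two counters and a *budget*, which follows their sum. Follower $f$ erases old values.

The game has a main line, made of an opening and a sequence of rounds, with side branches attached. The main line contains no follower target. Vertices with a single successor belong to the leader.

**Ticks and tracks.** A *tick* is five moves. The opening and each round last one tick, and side branches visit targets only at whole ticks. We measure costs in ticks from the start of the current round (or of the opening). This rescaling preserves order, so Lemma 1 still applies. A vector $e$ measured from the next round becomes $e+\mathbf 1$ when measured from the current one, where $\mathbf 1$ is the all-ones vector.

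We write, for instance, $[a_0{:}\,4,\ s_1{:}\,\infty]$ for the vector with the listed entries and with 1 everywhere else. The *track* for a vector $e$ is a path ending in a self-loop that visits each follower target $T_i$ exactly at tick $e_i$, and never if $e_i=\infty$.

**Updates.** Each operation determines functions $g_a,g_b$ on $\mathbb N\cup\{\infty\}$ and a number $\delta$:

| operation | $g_a(y)$ | $g_b(y)$ | $\delta$ |
|---|---|---|---|
| $\mathsf{inc}_a$ | $y+1$ | $y$ | $1$ |
| $\mathsf{dec}_a$ | $\max(y-1,0)$ | $y$ | $-1$ |
| $\mathsf{zero}_a$ | $0$ if $y=0$, else $\infty$ | $y$ | $0$ |

Operations on $b$ are symmetric. All these functions are monotone and map $\infty$ to $\infty$.

**Gadgets.** Fix an operation and a team $k$. The *counter gadget* for $r\in\{a,b\}$ has one play for each $y\in\mathbb N\cup\{\infty\}$, with vector
$$p_r(y)=[\,r_k{:}\ 4+y,\ \ r_{\bar k}{:}\ 3+g_r(y)\,].$$
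The *budget gadget* has one play for each $x\in\mathbb N\cup\{\infty\}$ such that $x+\delta\ge0$, with vector
$$q(x)=[\,s_k{:}\ 3+x,\ \ s_{\bar k}{:}\ 3+x+\delta,\ \ a_{\bar k}{:}\ \infty\,].$$

Both gadgets have the same shape. A path leads to a vertex $u$ at tick 1, which lies in the targets of all followers not listed in the vector. From $u$ one may enter a first tail, or move in one tick to a waiting vertex $u'$. From $u'$ one may return to $u'$ in one tick, or enter a second tail. Each tail lasts three ticks and ends in a self-loop.

The parameter of a play is its number of visits to $u'$. A play with finite parameter $y$ passes along its tail at ticks $y+2$, $y+3$ and $y+4$. Every finite listed entry of $p_r(y)$ or $q(y)$ is one of these numbers. For $y\ge1$, each listed entry is either always $\infty$ or at a fixed offset from $y$. Hence targets can be placed on the two tails to give the stated vectors. In the budget gadget we omit the first tail when $\delta=-1$.

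In a counter gadget, $u$ and $u'$ belong to $f$. Since $u\in T_f$, this follower is indifferent, and the outcome set consists of *all* vectors $p_r(y)$. In the budget gadget, $u$ and $u'$ belong to the leader. Its outcome set is the single vector $q(x)$ selected by $\sigma_0$.

**Rounds.** The leader owns a *control vertex* $(\ell,k)$ for each location $\ell$ and team $k$. The main line traverses the transitions of $\mathcal M$ backwards. For each transition $(\ell,op,\ell')$ and team $k$, there is a *round*: a path of five moves from $(\ell',\bar k)$ to $(\ell,k)$ whose inner vertices are the following forks.

| position | owner | side branch |
|---|---|---|
| 1 | $f$ | track for $\mathbf 1$ |
| 2 | $b_k$ | counter gadget for $b$ |
| 3 | $a_k$ | counter gadget for $a$ |
| 4 | $s_k$ | budget gadget |

The gadgets are those for $op$ and $k$.

**End moves.** At a control vertex $(\ell,k)$, the leader may also end the main line.

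- The move $\mathsf{abort}$ is always available. It enters the track for $[a_k{:}\,\infty]$.
- The move $\mathsf{start}$ is available if $\ell=\ell_{\rm in}$. It enters a fork of $f$ between the tracks for $[a_k{:}\,3,\ b_k{:}\,3]$ and $[s_k{:}\,3,\ a_k{:}\,\infty]$.

**Opening.** A path of five moves leads from $v_0$ to $(\ell_{\rm out},0)$. Its first three vertices $v_0,v_1,v_2$ are forks of $b_0,a_0,s_0$. Their side branches are the tracks for $[b_0{:}\,5]$, $[a_0{:}\,5]$ and $[s_0{:}\,2]$, respectively. We set $T_0=\{v_2\}$ and $c=2$.

### 5.3 Simulation by Credible Threats

Outcome sets are computed from the end of the main line towards $v_0$, so they follow the run of $\mathcal M$ forwards. They encode configurations as follows.

**Definition 3.** A set $E$ of vectors *stores* $(\alpha,\beta,\nu)\in\mathbb N^3$ for team $k$ if $E=F\cup\{q\}$, where:

- every vector in $F$ has $s_k$-entry 1;
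- the largest $a_k$-entry in $F$ is $3+\alpha$, and the largest $b_k$-entry in $F$ is $3+\beta$;
- $q$ has $s_k$-entry $3+\nu$ and $a_k$-entry $\infty$.

The set $E$ is *spoiled* for team $k$ if it contains a vector whose $s_k$-entry is 1 and whose $a_k$-entry or $b_k$-entry is $\infty$.

**Theorem 2.** *The game $\mathcal G_{\mathcal M}$ has a solution iff $\mathcal M$ accepts.*

*Proof sketch.* Follower $a_k$ accepts a wait $y$ in its gadget only if it can be threatened with an equally long wait further on. This copies its counter, updated by $g_a$, to the other team, and likewise for $b_k$. The leader must choose $x\le\nu$, since otherwise the old vector $q$ survives and spoils the set. A false zero test also spoils the set. Decrementing an empty counter makes $\alpha+\beta$ exceed $\nu$ permanently, whereas the opening requires $\alpha=\beta=0$. Theorem 1 excludes an infinite main line. ∎

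The game $\mathcal G_{\mathcal M}$ is computable from $\mathcal M$, so Theorems 1 and 2 give our main result.

**Theorem 3.** *SPE synthesis is undecidable. For positive games it is $\Sigma^0_1$-complete, and it is $\Sigma^0_1$-hard already for unit games with seven followers and $c=2$.*

Several natural relaxations do not help.

**Theorem 4.** *The following hold for unit games with seven followers.*

1. *The problem stays undecidable if the leader must use finite memory, and no computable function of the instance bounds the memory needed.*
2. *It is undecidable whether some finite threshold admits a solution.*
3. *The problem stays undecidable if each follower $i$ maximizes $\lambda_i^{\mathrm{cost}_i}$, for any fixed discount factors $\lambda_i\in(0,1)$.*

*Proof.* (1) The first claim follows from Theorems 1 and 3. The proof of Theorem 2 shows that the main line followed by a solution is finite and spells an accepting run in reverse. For a Mealy machine, this line cannot repeat a pair consisting of a memory state and a vertex. A computable memory bound would therefore bound the length of a shortest accepting run, making acceptance decidable.

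(2) In $\mathcal G_{\mathcal M}$ the leader's cost is always 2 or $\infty$.

(3) With $\lambda_i^\infty=0$, each follower ranks plays exactly as before, so the SPEs are unchanged. ∎

## 6 Discussion and Concluding Remarks

Rational synthesis with ω-regular goals is well understood, both for Nash equilibria (Condurache et al. 2016) and for SPEs (Bruyère et al. 2024). The closest undecidability results concern other solution concepts and richer preferences. Bruyère, Grandmont, and Raskin (2024) obtain undecidability for Nash and Pareto responses by allowing negative weights. Bruyère et al. (2026) obtain it for Nash responses under arbitrary ω-automatic preferences. Our followers only count the moves to their targets. The reduction relies on subgame perfection, since under Nash equilibria a threat need not survive later forks.

Camacho, Bienvenu, and McIlraith (2018) also separate a finite objective from an infinite assumption, use explicit end moves, and ask whether strategies can be bounded. Their assumptions are ω-regular properties of single traces, and their problem is decidable. Rationality compares costs across traces, and this lets the future carry unbounded information back to the first move.

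Three ingredients are borrowed. Lemma 1 is the usual backward recursion on sets of equilibrium payoffs, in the spirit of Abreu, Pearce, and Stacchetti (1990). The compactness argument behind Theorem 1 follows Fudenberg and Levine (1983). Using a budget to expose errors in unreliable counters is a familiar device for lossy counter machines (Mayr 2003; Schnoebelen 2010).

Two questions remain. With one follower, SPE outcomes and Nash outcomes are both the plays of minimum cost for that follower, so the problem is in EXPTIME (Bruyère, Grandmont, and Raskin 2024). We have not settled the cases of two to six followers. Also, Theorem 1 uses positive weights. With zero weights allowed the problem is still undecidable, but we do not know its exact degree.

## References

Abreu, D.; Pearce, D.; and Stacchetti, E. 1990. Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58(5).

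Brihaye, T.; Bruyère, V.; Goeminne, A.; Raskin, J.-F.; and van den Bogaard, M. 2020. The complexity of subgame perfect equilibria in quantitative reachability games. *LMCS* 16(4).

Bruyère, V.; Filiot, E.; Grandmont, C.; and Raskin, J.-F. 2026. An automata-based approach to games with ω-automatic preferences. arXiv:2602.08549.

Bruyère, V.; Grandmont, C.; and Raskin, J.-F. 2024. As soon as possible but rationally. In *CONCUR*. arXiv:2403.00399.

Bruyère, V.; Raskin, J.-F.; Reynouard, A.; and van den Bogaard, M. 2024. The non-cooperative rational synthesis problem for subgame perfect equilibria and ω-regular objectives. arXiv:2412.08547.

Camacho, A.; Bienvenu, M.; and McIlraith, S. A. 2018. Finite LTL synthesis with environment assumptions and quality measures. In *KR*.

Church, A. 1957. Application of recursive arithmetic to the problem of circuit synthesis. In *Summaries of the Summer Institute of Symbolic Logic*.

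Condurache, R.; Filiot, E.; Gentilini, R.; and Raskin, J.-F. 2016. The complexity of rational synthesis. In *ICALP*.

Fisman, D.; Kupferman, O.; and Lustig, Y. 2010. Rational synthesis. In *TACAS*.

Fudenberg, D., and Levine, D. 1983. Subgame-perfect equilibria of finite- and infinite-horizon games. *J. Economic Theory* 31(2).

Kupferman, O.; Perelli, G.; and Vardi, M. Y. 2016. Synthesis with rational environments. *Ann. Math. Artif. Intell.* 78(1).

Mayr, R. 2003. Undecidable problems in unreliable computations. *Theor. Comput. Sci.* 297.

Minsky, M. 1967. *Computation: Finite and Infinite Machines*. Prentice-Hall.

Pnueli, A., and Rosner, R. 1989. On the synthesis of a reactive module. In *POPL*.

Schnoebelen, P. 2010. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. In *MFCS*.

## Proofs

**Theorem 1.** *Let $\sigma_0$ be a solution in a positive game. There is an $N$ such that every strategy that agrees with $\sigma_0$ on histories of fewer than $N$ moves is a solution. Moreover, finite-memory solutions suffice, and SPE synthesis for positive games is in $\Sigma^0_1$.*

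*Proof.* Call a profile $\sigma$ *dismissed at depth $N$* if one of the following holds.

- (i) The play $\mathrm{out}(\sigma,v_0)$ reaches $T_0$ within $N$ moves, at cost at most $c$.
- (ii) There are a follower $i$, a history $h$ consistent with the leader's strategy in $\sigma$, and extensions $g,g'$ of $h$ with at most $N$ moves each, such that:
  - $g$ follows $\sigma$ after $h$ and avoids $T_i$ before its last vertex;
  - $g'$ follows $\sigma_{-i}$ after $h$ and ends in $T_i$;
  - $w_i(g')<w_i(g)$.

We claim that $\sigma$ is dismissed at some depth iff it meets the objective or is not an SPE. Condition (i) holds at some depth exactly when the objective is met. Under (ii), following $\sigma$ after $h$ costs $i$ at least $w_i(g)$, while deviating along $g'$ costs at most $w_i(g')$. So $\sigma$ is not an SPE.

Conversely, suppose that $i$ has a profitable deviation after $h$. Its cost $C$ is finite, and $h$ avoids $T_i$. Let $g'$ be the deviating play up to its first visit to $T_i$. If $\mathrm{out}(\sigma,h)$ visits $T_i$, let $g$ be its prefix up to the first visit. Otherwise, let $g$ be a prefix that extends $h$ and has weight greater than $C$, which exists because weights are positive. Then (ii) holds for large $N$, proving the claim.

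The *$N$-table* of a profile is its restriction to histories of fewer than $N$ moves. Dismissal at depth $N$ can be decided from this finite table, and it implies dismissal at every greater depth. Hence the $N$-tables that agree with $\sigma_0$ and are not dismissed at depth $N$, over all $N$, form a finitely branching tree under restriction. An infinite branch would be an SPE containing $\sigma_0$ that misses the objective.

By König's lemma, there is thus an $N$ for which every $N$-table agreeing with $\sigma_0$ is dismissed. This property involves only the leader's part of the table, and it makes every strategy with that part a solution. One such strategy plays positionally after $N$ moves and so has finite memory. Enumerating all $N$ and all leader tables, and testing the property, is a semi-decision procedure. ∎

Two lemmas prepare the proof of Theorem 2. At a fork on the main line, the *main side* is the outcome set of the successor that stays on the line.

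**Lemma 2.** *Consider a round from $(\ell',\bar k)$ to $(\ell,k)$ with updates $g_a,g_b,\delta$, in which the leader's strategy selects the parameter $x$ in the budget gadget. Let $E$ be the outcome set at the end of the round and $E'$ the one at its start.*

1. *If $E$ is spoiled for $k$, then $E'$ is spoiled for $\bar k$.*
2. *Suppose that $E$ stores $(\alpha,\beta,\nu)$ for $k$. If $x\le\nu$ and both $g_a(\alpha)$ and $g_b(\beta)$ are finite, then $E'$ stores $(g_a(\alpha),g_b(\beta),x+\delta)$ for $\bar k$. Otherwise $E'$ is spoiled for $\bar k$.*

*Proof.* Measured from the start of the round, $E$ becomes $E+\mathbf 1$, all of whose entries are at least 2. We apply Lemma 1 to the four forks, from last to first.

- **(S)** The fork of $s_k$ keeps a main-side vector iff its $s_k$-entry is at most $3+x$. It keeps $q(x)$ iff some main-side vector has $s_k$-entry at least $3+x$.
- **(C)** For $r=a$ and then $r=b$, the fork of $r_k$ keeps every main-side vector, because $p_r(\infty)$ has $r_k$-entry $\infty$. It keeps $p_r(y)$ iff some main-side vector has $r_k$-entry at least $4+y$.
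- **(F)** The fork of $f$ keeps $\mathbf 1$. It keeps a main-side vector iff its $f$-entry is 1. So it discards all vectors from $E+\mathbf 1$ and keeps all remaining vectors from this round's gadgets.

These rules have the following consequence.

$(*)$ If (S) keeps a vector with $r_k$-entry $\infty$ for some $r\in\{a,b\}$, then $E'$ is spoiled for $\bar k$.

Indeed, by (C) that vector is present at the fork of $r_k$, so $p_r(\infty)$ is kept there and lies in $E'$. Its $s_{\bar k}$-entry is 1 and its $r_{\bar k}$-entry is $\infty$.

For (1), let $e$ witness that $E$ is spoiled. The $s_k$-entry of $e+\mathbf 1$ is 2, so (S) keeps it and $(*)$ applies.

For (2), write $E=F\cup\{q\}$ as in Definition 3. Rule (S) keeps all of $F+\mathbf 1$. The vector $q+\mathbf 1$ has $s_k$-entry $4+\nu$, so it is kept iff $x>\nu$. In that case $(*)$ applies, since its $a_k$-entry is $\infty$.

Now let $x\le\nu$. Then (S) yields exactly $(F+\mathbf 1)\cup\{q(x)\}$. The vector $q(x)$ has $a_k$-entry and $b_k$-entry 1, and each $p_a(y)$ has $b_k$-entry 1. So the largest main-side entries at the forks of $a_k$ and $b_k$ are $4+\alpha$ and $4+\beta$. Rules (C) and (F) give
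$$E'=F'\cup\{q(x)\},\qquad F'=\{\mathbf 1\}\cup\{p_a(y):y\le\alpha\}\cup\{p_b(y):y\le\beta\}.$$
Every vector in $F'$ has $s_{\bar k}$-entry 1. By monotonicity, the largest $a_{\bar k}$-entry in $F'$ is $3+g_a(\alpha)$ and the largest $b_{\bar k}$-entry is $3+g_b(\beta)$. If either is infinite, $E'$ is spoiled. Otherwise $E'$ stores the stated triple, since $q(x)$ has $s_{\bar k}$-entry $3+x+\delta$ and $a_{\bar k}$-entry $\infty$. ∎

**Lemma 3.** *Let $E$ be the outcome set of $\sigma_0$ at the end of the opening. If $E$ is spoiled for team 0, then $\sigma_0$ is not a solution. If $E$ stores $(\alpha,\beta,\nu)$ for team 0, then $\sigma_0$ is a solution iff $\alpha=\beta=0$.*

*Proof.* Let $H=O(v_0v_1v_2)$. By Lemma 1, $H$ consists of $[s_0{:}\,2]$ and the vectors of $E+\mathbf 1$ with $s_0$-entry 2. The leader fails exactly when some SPE takes the side branch at $v_0$ or $v_1$. We claim that this happens iff $H$ contains a vector whose $a_0$-entry or $b_0$-entry is at least 5.

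If some vector of $H$ has $a_0$-entry at least 5, then $v_1$ keeps its side vector $[a_0{:}\,5]$. So does $v_0$, because the $b_0$-entry of this vector is 1. Otherwise $v_1$ discards its side vector and keeps all of $H$. Then $v_0$ keeps $[b_0{:}\,5]$ iff some vector of $H$ has $b_0$-entry at least 5. This proves the claim.

If $e$ witnesses that $E$ is spoiled, then $e+\mathbf 1\in H$, so the leader fails. If $E=F\cup\{q\}$ stores $(\alpha,\beta,\nu)$, then $H=(F+\mathbf 1)\cup\{[s_0{:}\,2]\}$. Its largest $a_0$-entry and $b_0$-entry are $4+\alpha$ and $4+\beta$, and both are below 5 iff $\alpha=\beta=0$. ∎

**Theorem 2.** *The game $\mathcal G_{\mathcal M}$ has a solution iff $\mathcal M$ accepts.*

*Proof.* The *spine* of a leader strategy is the path it produces when no follower takes a side branch, up to the control vertex where an end move is played, if there is one.

Suppose that the spine is finite and has $n$ rounds. Number its control vertices from last to first as $C_0,\dots,C_n$, so that $C_n=(\ell_{\rm out},0)$. Let $E_j$ be the outcome set at $C_j$, read for the team of $C_j$. The round from $C_j$ to $C_{j-1}$ carries a transition $\tau_j$ from the location of $C_{j-1}$ to that of $C_j$. Let $\delta_j$ be its budget update and $x_j$ the leader's parameter.

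After $\mathsf{abort}$, the set $E_0$ is spoiled. After $\mathsf{start}$, both tracks have $f$-entry 1, so both are kept and $E_0$ stores $(0,0,0)$. By Lemma 2, each $E_j$ stores a triple or is spoiled, and if one is spoiled then so is $E_n$.

$(\Leftarrow)$ Let $\tau_1,\dots,\tau_n$ be an accepting run, with counter values $(\alpha_j,\beta_j)$ after $j$ steps. The leader follows the run backwards and then plays $\mathsf{start}$. In the round for $\tau_j$ it selects $x_j=\alpha_{j-1}+\beta_{j-1}$. This is allowed because $x_j+\delta_j=\alpha_j+\beta_j\ge0$. By Lemma 2 and induction, $E_j$ stores $(\alpha_j,\beta_j,\alpha_j+\beta_j)$. Hence $E_n$ stores $(0,0,0)$, and the strategy is a solution by Lemma 3.

$(\Rightarrow)$ Let $\sigma_0$ be a solution. A strategy whose spine ends in $\mathsf{abort}$ has $E_n$ spoiled, so it is not a solution by Lemma 3. If the spine of $\sigma_0$ were infinite, we could take $N$ from Theorem 1 and play $\mathsf{abort}$ at a control vertex reached after more than $N$ moves. The modified strategy would still be a solution, a contradiction. So the spine of $\sigma_0$ is finite and ends in $\mathsf{start}$. In particular, $\tau_1,\dots,\tau_n$ leads from $\ell_{\rm in}$ to $\ell_{\rm out}$.

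By Lemmas 2 and 3, no $E_j$ is spoiled. Each $E_j$ therefore stores a triple $(\alpha_j,\beta_j,\nu_j)$, starting from $(0,0,0)$, such that:

- $(\alpha_j,\beta_j)$ results from $(\alpha_{j-1},\beta_{j-1})$ by the functions $g_a,g_b$ of $\tau_j$;
- $\nu_j=x_j+\delta_j\le\nu_{j-1}+\delta_j$;
- $\alpha_n=\beta_n=0$.

All these values are finite, so every zero test is applied to a counter with value 0. It remains to exclude decrements of an empty counter.

Put $\gamma_j=\alpha_j+\beta_j-\nu_j$. Step $j$ changes the sum of the counters by $\delta_j$, except that a decrement of an empty counter changes it by $\delta_j+1$. Hence $\gamma_j\ge\gamma_{j-1}$, with strict inequality at every such decrement. But $\gamma_0=0$ and $\gamma_n=-\nu_n\le0$, so no such decrement occurs. Thus $\tau_1,\dots,\tau_n$ is an accepting run of $\mathcal M$. ∎
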